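\documentclass{amsart}

\usepackage{amssymb, amscd, amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\IAlg}{\mathrm{IAlg}_{\mathrm{uc}}}
\newcommand{\divis}{\mathrm{div}}
\newcommand{\RG}{R\mathbf{\Gamma}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
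\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sHom}{\mathbf{Hom}}
\DeclareMathOperator{\sExt}{\mathbf{Ext}}

\title[A short proof of duality for N\'eron models]
{A short proof of duality for N\'eron models over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G10; Secondary: 11R58, 14F20}
\keywords{Abelian varieties; duality; N\'eron models}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's duality theorem for the cohomology of N\'eron models over a proper smooth curve over a perfect field of positive characteristic. One product formula replaces the general theory of compact support fppf cohomology. A dimension count for sections of torsors replaces crystalline cohomology. The mapping cone of the duality morphism is then found by one application of the octahedral axiom.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

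\subsection{Aim of the paper}

Fix a perfect field $k$ of characteristic $p > 0$, a proper smooth geometrically connected curve $X/k$ with function field $K$, and an abelian variety $A/K$. Write $\cA$ for the N\'eron model of $A$ over $X$, and $\cA_0^\vee$ for the fiberwise identity component of the N\'eron model of the dual $A^\vee$. Suzuki \cite{Suz20a} proved that the cohomology complexes of $\cA$ and $\cA_0^\vee$, regarded as complexes of sheaves over $k$, are dual up to one explicit uniquely divisible sheaf. His theorem completes a result of Milne \cite[III, \S 11]{Mil06} and is a geometric form of Cassels--Tate duality.

We give a simpler proof of this theorem in the same generality. No result of \cite{Suz20a} is used. We share with that paper the following earlier inputs, which we state below and do not reprove: Serre duality and the local theory of \cite{Suz20b}, Artin--Milne duality, the Lang--N\'eron theorem, and non-degeneracy of heights. We do not need crystalline cohomology, coverings by Jacobians, regular models, Brauer groups of surfaces, ind-objects of cofinite type, or adelic completions.

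\subsection{Statement of the main theorem}

A $k$-algebra is \emph{ind-rational} if it is a filtered union of finite products of perfect fields over $k$. These algebras, with the pro-\'etale topology, form the site $\Spec k^{\mathrm{indrat}}_{\mathrm{proet}}$ of \cite[\S 2.1]{Suz20b}. Let $D(k)$ be its derived category of abelian sheaves. The \emph{Serre dual} of $E \in D(k)$ is $E^{\SD} = R\sHom(E, \Z)$. Let $\RG(X, \cdot)$ be the derived functor of the functor taking an fppf sheaf $G$ on $X$ to the sheafification of $k' \mapsto G(X_{k'})$. Its cohomology sheaves are written $\bH^i(X, \cdot)$. Put
\[
	C = \RG(X, \cA), \qquad D = \RG(X, \cA_0^\vee).
\]
We have $\bH^i(X, \Gm) = 0$ for $i \ge 2$ by Tsen's theorem, so the degree on $\bH^1(X, \Gm) = \Pic_X$ defines a \emph{trace} $\RG(X, \Gm) \to \Z[-1]$. Together with the Poincar\'e biextension $\cA_0^\vee \otimes^L \cA \to \Gm[1]$ \cite[IX, 1.4.3]{Gro72}, it gives a pairing $D \otimes^L C \to \Z$. Dualizing the resulting morphism $C \to D^{\SD}$, we obtain
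\[
	\theta \colon D^{\SD\SD} \to C^{\SD}.
\]
Let $V = T((H^1 D)_{\divis}) \otimes \Q$, where $T$ is the Tate module and $\divis$ denotes the maximal divisible subsheaf. Let $\varepsilon \colon V \to H^1 D$ be the morphism $(a_n)_n \otimes 1/m \mapsto a_m$.

\begin{MainThm} \label{main}
The morphism $D \to D^{\SD\SD}$ is an isomorphism on $H^1$. There is a unique pair of morphisms $\alpha, \delta$ such that $H^0(\delta) = \varepsilon$ and the triangle
\[
	\RG(X, \cA_0^\vee)^{\SD\SD}
	\overset{\theta}{\longrightarrow} \RG(X, \cA)^{\SD}
	\overset{\alpha}{\longrightarrow} V
	\overset{\delta}{\longrightarrow} \RG(X, \cA_0^\vee)^{\SD\SD}[1]
\]
is distinguished in $D(k)$.
\end{MainThm}

After rotation this is the main theorem of \cite{Suz20a}. The uniqueness statement specifies the sense in which $\alpha$ and $\delta$ are canonical.

\subsection{Outline of proof}

As in \cite{Suz20a}, we prove duality modulo $n$, bound the connected part of the Tate--Shafarevich scheme $\bH^1(X, \cA)$, and then determine the cone $W$ of $\theta$. Each step is done differently.

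For the first step we compare $X$ with one fixed open set $U$ of good reduction. We compute cohomology of $X$ by gluing $U$ to the completed local rings at the missing points. The gluing complex has an explicit product, for which the local and compactly supported subcomplexes annihilate each other exactly. This gives all the compatibilities we need at once. The product is the familiar one on a mapping fiber, used for example for Selmer complexes \cite[\S 1.3]{Nek06}. Compact supports with completed local terms were proposed in \cite[III, Rmk.\ 0.6]{Mil06} and developed in \cite{DH19, Suz20a}. The reduction to group schemes of height one follows \cite[III, \S 11]{Mil06}. Here the Frobenius kernels of the two N\'eron models are all that is needed.

For the second step, put $h = \dim_k H^1(X, \Lie \cA)$. Deforming a section of an $\cA$-torsor imposes at most $h$ equations, by Mori's count \cite{Mor79}. So a family of distinct torsors has at most $h$ parameters, and the connected part of $\bH^1(X, \cA)$ is killed by $p^h$. (For finite $k$, exact formulas for its dimension are proved in \cite{LLSTT21} for Jacobians and for semistable $A$.)

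By the first step, $W$ is uniquely divisible. Hence it is unchanged by $(\cdot) \otimes \Q$ and by $R\sHom(\Q, \cdot)$. The first functor shows that $W$ lies in degrees $\le 0$. The second shows that it lies in degrees $\ge 0$ and computes $H^0 W$. Both functors occur in \cite{Suz20a}. The saving comes from applying them to $W$ directly, so that the individual cohomology sheaves never have to be matched.

\subsection{Organization}

In \S \ref{sec:prelim} we construct the gluing complex and state the results quoted from the literature. The three steps occupy \S \ref{sec:proof}. In \S \ref{sec:cons} we recover the finiteness properties of $\bH^1$ and $\bH^2$ as consequences.

\begin{Notation}
All groups are commutative, and ${}_n G$ is the kernel of $n$ on $G$. For a complex $E$ we write $E/n = E \otimes^L \Z/n\Z$ and $E_\Q = E \otimes \Q$. Cartier and Pontryagin duals are denoted by $\CD$ and $\PD$. Algebraic groups over $k$ are replaced by their perfections. We ignore signs that do not affect invertibility. \emph{The field $k$ is algebraically closed throughout, except in the final deduction of Theorem \ref{main}.}
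\end{Notation}


\section{Site-theoretic preliminaries and known dualities}
\label{sec:prelim}

\subsection{Ind-algebraic groups and Serre duals}

Call a sheaf \emph{locally of finite presentation} (lfp) if it commutes with filtered direct limits of ind-rational algebras. The sheafification of a presheaf with this property is lfp \cite[\S 2.4]{Suz20b}. Sheafification does not change values on algebraically closed fields, whose coverings split. By Galois descent and passage to the limit, a morphism of lfp sheaves is invertible if it is so on all algebraically closed fields over $k$.

Let $\IAlg$ be the ind-category of algebraic groups with unipotent identity component. Its objects are torsion. The identity component of $G = \varinjlim G_\lambda$ is $G_0 = \varinjlim (G_\lambda)_0$. We call $E \in D(k)$ \emph{reflexive} if $E \to E^{\SD\SD}$ is invertible.

\begin{Prop}[{\cite[(2.3.4), (2.4.1)]{Suz20b}}] \label{serre}
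\leavevmode
\begin{enumerate}
\item The category $\IAlg$ is a full abelian subcategory of the category of sheaves, closed under extensions and filtered direct limits.
\item Let $G$ be in $\IAlg$ or a finitely generated constant group. Then $G$ is reflexive, $G^{\SD}$ lies in degrees $0, 1, 2$, and $\sExt^2(G, \Z) = \sExt^2(G_0, \Z)$. If $G \in \IAlg$, then $G^{\SD}$ has proalgebraic cohomology. If $G$ is constant, then $G^{\SD}$ is its usual derived $\Z$-dual.
\item For an abelian variety $B/k$, we have $B^{\SD} = (TB)^{\PD}[-2]$ and $B^{\SD\SD} = TB[1]$.
\end{enumerate}
\end{Prop}

Thus the bounded complexes with cohomology in $\IAlg$ form a triangulated subcategory $\cI \subset D(k)$, and all its objects are reflexive.

\subsection{Gluing along completed local rings}

Fix a finite set $S \subset X$ of closed points such that $A$ has good reduction over $U = X \setminus S$. For an ind-rational $k'$, put
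\[
	\hat X_{k'} = \coprod_{x \in S} \Spec(\hat\cO_x \mathbin{\hat\otimes}_k k'),
	\qquad
	\hat U_{k'} = \hat X_{k'} \times_X U.
\]
Let $Y$ be one of $X, U, \hat X, \hat U$, and let $G$ be a complex of sheaves on the big fppf site of $X$. Write $G_Y$ for the termwise sheafification of $k' \mapsto G(Y_{k'})$. Define a complex $P(G)$ by
\[
	P(G)^n = G_U^n \oplus G_{\hat X}^n \oplus G_{\hat U}^{n-1},
	\qquad
	d(u, v, w) = (du,\ dv,\ u - v - dw),
\]
with restrictions to $\hat U$ understood. It has subcomplexes $G_S = \{u = 0\}$ and $G_c = \{v = 0\}$, with termwise split exact sequences
\begin{equation} \label{sequences}
	0 \to G_S \to P(G) \to G_U \to 0,
	\qquad
	0 \to G_c \to P(G) \to G_{\hat X} \to 0.
\end{equation}
There is a chain map $\iota \colon G_X \to P(G)$, $g \mapsto (g, g, 0)$.

Suppose that the sections of $G$ over each $X$-scheme compute its cohomology there, as is the case for an injective resolution. Then we denote the objects $G_Y$, $G_S$, $G_c$ of $D(k)$ by $\RG(Y, G)$, $\RG_S(\hat X, G)$, $\RG_c(U, G)$. The last depends only on $G|_U$ and makes sense for complexes given only on $U$.

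The objects $\RG(\hat X, G)$ and $\RG_S(\hat X, G)$ are the sums over $x \in S$ of the local cohomology complexes of \cite[\S 3.3]{Suz20b}. That paper uses a site of pairs $(R, k')$ with $R$ an algebra over $\hat\cO_x \mathbin{\hat\otimes} k'$. The cohomology of such a pair is the fppf cohomology of $R$, compatibly with products, so its complexes and cup products are the ones used here. We quote the following facts.

\begin{Prop}[{\cite[(3.2.8), (3.2.9), (3.4.2), (3.4.3)]{Suz20b}}] \label{localfacts}
Let $G$ be a smooth separated group scheme of finite type over $X$. Then $\RG(\hat X, G)$ lies in degree $0$, and $\RG_S(\hat X, G)$ has lfp cohomology. The valuations give $\RG_S(\hat X, \Gm) = \Z^S[-1]$.
\end{Prop}

\begin{Prop} \label{glue}
Let $G$ be a group scheme over $X$ that is either finite flat or smooth separated of finite type. Then $\iota$ is a quasi-isomorphism for an injective resolution of $G$.
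\end{Prop}

\begin{proof}
A finite flat group is the kernel of a surjection of smooth affine groups \cite[Prop.\ 2.2.1]{Beg81}, so we may assume $G$ smooth. By \eqref{sequences}, we must show that $\RG_S(\hat X, G)$ is the cohomology of $X$ with support in $S$. Both have lfp cohomology sheaves, so we may evaluate on an algebraically closed field, which we rename $k$. Let $\cO^h \subset \hat\cO$ be the henselian and completed local rings at $x \in S$, with fraction fields $K^h \subset \hat K$. Both rings are strictly henselian. By \'etale excision \cite[III, 1.28]{Mil80}, it remains to show that
\[
	G(K^h)/G(\cO^h) = G(\hat K)/G(\hat\cO),
	\qquad
	H^i(K^h, G) = H^i(\hat K, G) \quad (i \ge 1).
\]
We use the approximation argument of \cite[\S 3.2]{Suz20b}. For a smooth $K^h$-scheme, the $K^h$-points are dense in the $\hat K$-points \cite[3.6/10]{BLR90}. The first equality follows, since $G(\hat\cO)$ is open in $G(\hat K)$ and meets $G(K^h)$ in $G(\cO^h)$.

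The two fields have the same Galois group. For a finite Galois extension $K'/K^h$, the Galois cochains with values in $G(K')$ are the $K^h$-points of a complex $\mathcal{C}^\bullet$ of Weil restrictions of $G$. Over $K'$ this complex is split exact in positive degrees. So for $i \ge 1$ the group $\mathcal{Z}^i$ of cocycles is smooth, and $\mathcal{C}^{i-1} \to \mathcal{Z}^i$ is smooth. The coboundaries are therefore open in $\mathcal{Z}^i(\hat K)$. Density in $\mathcal{Z}^i$ gives surjectivity on $H^i$, and density in the fibers of $\mathcal{C}^{i-1} \to \mathcal{Z}^i$ gives injectivity. Now pass to the limit over $K'$.
\end{proof}

\subsection{Cup products}

A chain map $F \otimes G \to H$ induces a map $P(F) \otimes P(G) \to P(H)$ by
\begin{equation} \label{product}
	(u, v, w) \cdot (u', v', w')
	= \bigl( uu',\ vv',\ wv' + (-1)^{n} uw' \bigr),
\end{equation}
where $(u, v, w)$ has degree $n$. This is a chain map: both sides of the Leibniz rule have third component
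\[
	uu' - vv' - (dw)v' + (-1)^n w\,dv' - (-1)^n (du) w' - u\,dw'.
\]
The formula shows that $\iota$ is multiplicative and that
\begin{equation} \label{annihilate}
	F_S \cdot G_c = 0.
\end{equation}
Hence it induces products $F_S \otimes G_{\hat X} \to H_S$ and $F_U \otimes G_c \to H_c$. The first is $(0, v, w) \otimes v' \mapsto (0, vv', wv')$, the usual cup product with supports. The second involves only the restrictions of the three complexes to $U$.

Now let $G$ be a bounded below complex of injectives, $H$ an injective resolution of $\Gm$, and $F = \sHom(G, H)$. Then $F$ represents $G^\dagger := R\sHom(G, \Gm)$, and its sections compute its cohomology \cite[Prop.\ 18.6.6]{KS06}. Let $J$ be an injective resolution of $\Z[-1]$ over $k$. By Prop.\ \ref{glue}, the trace is represented by a chain map $P(H) \to J$. Its restriction to $H_S \simeq \Z^S[-1]$ is the sum map, since the line bundle obtained by gluing with a uniformizer at one point has degree one.

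Compose the products above with $P(H) \to J$. For any morphism $E \to G^\dagger$ in the derived category of $X$, we obtain
\begin{align*}
	\theta_S &\colon \RG_S(\hat X, E) \to \RG(\hat X, G)^{\SD}[-1], \\
	\theta_X &\colon \RG(X, E) \to \RG(X, G)^{\SD}[-1], \\
	\theta_U &\colon \RG(U, E) \to \RG_c(U, G)^{\SD}[-1].
\end{align*}
The morphism $\theta_U$ is defined as soon as $E \to G^\dagger$ is given over $U$. For $E = G^\dagger$, these are chain maps that are natural in $G$ and commute with mapping cones.

\begin{Prop} \label{compare}
Let $E$ and $G$ be shifts of group schemes as in Prop.\ \ref{glue}, and let $E \to G^\dagger$ be a morphism. Then there is a morphism of distinguished triangles
\[
\begin{CD}
	\RG_S(\hat X, E) @>>> \RG(X, E) @>>> \RG(U, E) \\
	@V{\theta_S}VV @V{\theta_X}VV @V{\theta_U}VV \\
	\RG(\hat X, G)^{\SD}[-1] @>>> \RG(X, G)^{\SD}[-1] @>>> \RG_c(U, G)^{\SD}[-1].
\end{CD}
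\]
\end{Prop}

\begin{proof}
By \eqref{sequences} and \eqref{annihilate}, the product gives a commutative diagram of complexes
\[
\begin{CD}
	F_S @>>> P(F) @>>> F_U \\
	@VVV @VVV @VVV \\
	\sHom(G_{\hat X}, J) @>>> \sHom(P(G), J) @>>> \sHom(G_c, J)
\end{CD}
\]
whose rows are short exact. Compose with the morphism of triangles induced by $E \to F$. Then apply Prop.\ \ref{glue} to $E$ and $G$. The middle arrow becomes $\theta_X$ because $\iota$ is multiplicative.
\end{proof}

\subsection{The known dualities}

We use the natural morphism $N^{\CD} \to N^\dagger$ for a finite flat group $N$, and the morphism $\cA_0^\vee[-1] \to \cA^\dagger$ given by the biextension.

\begin{Thm} \label{known}
Let $N$ be a finite flat group scheme over $X$ killed by $p$.
\begin{enumerate}
\item \label{AM} \textup{(Artin--Milne \cite[(0.3), (4.9)]{AM76}.)}
We have $\RG(X, N) \in \cI$, and $\theta_X$ is invertible for $(N^{\CD}, N)$.
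\item \label{Bester} \textup{(Bester \cite{Bes78}, in the form \cite[(3.4.6), (5.2.1.2)]{Suz20b}.)}
We have $\RG_S(\hat X, N) \in \cI$, and $\theta_S$ is invertible for $(N^{\CD}, N)$.
\item \label{Suzuki} \textup{(Suzuki \cite[(3.4.3), (4.1.2), (4.2.10)]{Suz20b}; see also \cite[Thm.\ 11.2]{Suz21}.)}
The objects $\RG_S(\hat X, \cA)$ and $\RG_S(\hat X, \cA_0^\vee)$ lie in $\cI$, and $\theta_S$ is invertible for $(\cA_0^\vee[-1], \cA)$.
\end{enumerate}
\end{Thm}

Artin and Milne work with all perfect $k$-schemes. Restriction to ind-rational algebras commutes with duality for unipotent groups, because it does so for $\Ga$ and $\Z/p\Z$, whose duals have the same description on both sites \cite[\S 2.4]{Suz20b}. The normalization of their trace is immaterial. Indeed, for each prime $\ell$ our trace gives an isomorphism $\bH^2(X, \mu_\ell) = \Pic_X \otimes \Z/\ell\Z \cong \Z/\ell\Z$, and any two such isomorphisms differ by a unit.


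\section{Proof of the global duality}
\label{sec:proof}

\subsection{Duality modulo $n$}

\begin{Prop} \label{open}
Let $\ell$ be a prime and $N = {}_\ell(\cA|_U)$. Then $\RG(U, N) \in \cI$, and $\theta_U$ is invertible for $(N^{\CD}, N)$.
\end{Prop}

\begin{proof}
Suppose $\ell = p$. The kernels $N_1$ and $N_2$ of the relative Frobenius on the N\'eron models of $A$ and $A^\vee$ are finite flat over all of $X$, since these models are smooth. They are killed by $p$. Verschiebung is dual to Frobenius, so over $U$ we have an exact sequence
\[
	0 \to N_1 \to N \to N_2^{\CD} \to 0.
\]
Both assertions hold for $N_1$ and $N_2^{\CD}$, by Prop.\ \ref{compare} and Thm.\ \ref{known} \eqref{AM}, \eqref{Bester}. Choose a termwise split exact sequence of injective resolutions of the displayed sequence. Since Cartier duality is exact, the three morphisms $\theta_U$ form a morphism of distinguished triangles. So both assertions hold for $N$.

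Suppose $\ell \ne p$, and let $j \colon U \to X$ be the inclusion. The extension by zero $j_! N$ is a separated \'etale group of finite type. It has no non-zero section over $\hat X_{k'}$, so $\RG(\hat X, j_! N) = 0$ by Prop.\ \ref{localfacts}. Thus $\RG_c(U, N) = \RG(X, j_! N)$ by Prop.\ \ref{glue}. The cohomology sheaves of this complex, of $\RG(U, N)$ and of $\RG(U, N^{\CD})$ are lfp. They are finite constant, because prime-to-$p$ \'etale cohomology is finite and invariant under extension of algebraically closed fields. As $\iota$ is multiplicative, $\theta_U$ is given on $k$-points by the usual pairing
\[
	H^i(U, N^{\CD}) \times H^{2-i}(X, j_! N) \to H^2(X, \mu_\ell) \cong \Z/\ell\Z.
\]
This is perfect by Poincar\'e duality \cite[V, \S 2]{Mil80}.
\end{proof}

\begin{Prop} \label{modn}
For every $n \ge 1$, the objects $C/n$ and $D/n$ lie in $\cI$, and $D/n \to C^{\SD}/n$ is invertible.
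\end{Prop}

\begin{proof}
By d\'evissage we may take $n = \ell$ prime. Over $U$ we have $\cA/\ell = N[1]$ with $N$ as above. The reduction modulo $\ell$ of $\cA_0^\vee[-1] \to \cA^\dagger$ is the morphism ${}_\ell \cA_0^\vee \cong N^{\CD} \to N^\dagger$ given by the Weil pairing \cite[VIII]{Gro72}. Apply Prop.\ \ref{compare} to $(\cA_0^\vee[-1], \cA)$ and reduce modulo $\ell$. The left arrow is invertible by Thm.\ \ref{known} \eqref{Suzuki}. Since $\theta_U$ commutes with cones, the right arrow is that of Prop.\ \ref{open}, and is invertible. Hence so is the middle arrow.

In the upper row the outer terms lie in $\cI$, by Thm.\ \ref{known} \eqref{Suzuki} and Prop.\ \ref{open} for $A^\vee$. So $D/\ell \in \cI$. The same triangle for $\cA$ gives $C/\ell \in \cI$.
\end{proof}

\subsection{Structure of the cohomology sheaves}

\begin{Prop} \label{structure}
There are exact sequences
\[
	0 \to B \to H^0 C \to M \to 0,
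	\qquad
	0 \to B' \to H^0 D \to M' \to 0,
\]
with $B, B'$ abelian varieties and $M, M'$ finitely generated constant groups. The induced pairing $M'_\Q \times M_\Q \to \Q$ is perfect. Moreover, $\tau_{\ge 1} C$ and $\tau_{\ge 1} D$ lie in $\cI$.
\end{Prop}

\begin{proof}
We treat $C$; the argument for $D$ is the same. Since $\cA$ is quasi-projective over $X$ \cite[6.4/1]{BLR90}, its Weil restriction to $k$ is a group scheme locally of finite type, whose perfection is $H^0 C$. Let $B$ be the image in it of the $K/k$-trace of $A$. By the Lang--N\'eron theorem \cite[Thm.\ 7.1]{Con06}, the group $A(K)/B(k)$ is finitely generated. A connected algebraic group whose $k$-points are finitely generated is trivial. So $B$ is the identity component, and we obtain the exact sequence.

The pairing sends two sections to the degree of the pullback of the Poincar\'e bundle. This is the N\'eron--Tate height pairing \cite[III, \S 3]{MB85}, which is non-degenerate modulo torsion and the traces \cite[Thm.\ 9.15]{Con06}.

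Let $k'/k$ be algebraically closed and let $\eta$ be the generic point of $X_{k'}$. On the small \'etale site of $X_{k'}$, the sheaf $\cA$ is $\eta_* \eta^* \cA$ \cite[7.2/2]{BLR90}. (For $\cA_0^\vee$ this holds up to a finite skyscraper sheaf.) Higher Galois cohomology is torsion, so $\cA_\Q$ has no higher cohomology. Thus, for $i \ge 1$, the group $H^i(X_{k'}, \cA)$ is a quotient of $H^{i-1}(X_{k'}, \cA \otimes^L \Q/\Z)$. It is therefore torsion, and zero for $i \ge 4$, as $X_{k'}$ has cohomological dimension at most $2$. The same then holds for the lfp sheaf $H^i C$.

Consequently, for $i \ge 1$ we have an exact sequence
\[
	0 \to (H^{i-1} C) \otimes \Q/\Z \to \varinjlim_n H^{i-1}(C/n) \to H^i C \to 0.
\]
The first term is $M \otimes \Q/\Z$ for $i = 1$ and zero for $i > 1$. The second lies in $\IAlg$ by Prop.\ \ref{modn}. Hence so does $H^i C$.
\end{proof}

\subsection{A bound for the Tate--Shafarevich scheme}

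Recall that $h = \dim H^1(X, \Lie \cA)$. Put $h^0 = \dim H^0(X, \Lie \cA)$.

\begin{Lem} \label{deform}
Let $\Omega/k$ be an algebraically closed field of finite transcendence degree $d$, and let $\xi \in H^1(X_\Omega, \cA)$. There are an algebraically closed field $\Omega'/k$ and $k$-embeddings $\sigma_1, \sigma_2 \colon \Omega \to \Omega'$ such that $\sigma_1 \xi = \sigma_2 \xi$ and the compositum $\sigma_1(\Omega)\sigma_2(\Omega)$ has transcendence degree at least $2d - h$.
\end{Lem}

\begin{proof}
Spread $\xi$ out over $X \times Z$, where $Z$ is a smooth affine variety and $\Omega$ is an algebraic closure of $k(Z)$. Let $\mathcal{T}$ be an $\cA$-torsor over $X \times Z^2$ with class $\mathrm{pr}_1^* \xi - \mathrm{pr}_2^* \xi$. It is a smooth separated algebraic space of finite type over $X \times Z^2$. Since $X$ is proper, the functor sending a $Z^2$-scheme $Z'$ to the set of sections of $\mathcal{T}$ over $X \times Z'$ is an algebraic space $Y$ locally of finite type over $Z^2$ (\cite[\S 6]{Art69}, \cite[Thm.\ 1.5]{Ols06}).

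The normal bundle of any section of $\mathcal{T}$ is $\Lie \cA$. So at a closed point $y \in Y$, the relative tangent space of $Y/Z^2$ is $H^0(X, \Lie \cA)$, and obstructions to lifting a section along a small extension lie in $H^1(X, \Lie \cA)$ tensored with its kernel. In particular, the fibers of $Y \to Z^2$ have dimension at most $h^0$.

We recall the resulting count (\cite[Prop.\ 3]{Mor79}, \cite[I.2, II.1.7]{Kol96}). Let $\Lambda$ be the completed local ring of $Z^2$ below $y$. Take a minimal presentation $\hat\cO_{Y, y} = Q/I$ with $Q = \Lambda[[t_1, \dots, t_{h^0}]]$, and let $\fm$ be the maximal ideal of $Q$. For large $r$, the obstruction to lifting the universal section from $Q/(I + \fm^r)$ to $Q/(\fm I + \fm^r)$ lies in $H^1(X, \Lie \cA) \otimes I/\fm I$. The section lifts modulo the $h$ coordinates of this obstruction. By universality and minimality, these coordinates span $I/\fm I$. So $I$ has $h$ generators, and every irreducible component of $Y$ has dimension at least $2d + h^0 - h$.

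The torsor $\mathcal{T}$ is trivial over the diagonal of $Z^2$. Choose an \'etale chart of $Y$ and an irreducible component $Y'$ of it whose image contains the generic point of the diagonal. Then $Y'$ dominates both factors of $Z^2$, and the closure of its image has dimension at least $2d - h$. Let $\Omega'$ be an algebraic closure of the function field of $Y'$. The two projections embed $k(Z)$ into $\Omega'$, and we extend them to $\Omega$. The tautological section trivializes $\mathcal{T}$ over $X_{\Omega'}$, so $\sigma_1 \xi = \sigma_2 \xi$.
\end{proof}

\begin{Prop} \label{bound}
The identity component of $H^1 C$ is killed by $p^h$.
\end{Prop}

\begin{proof}
Write $H^1 C = \varinjlim G_\lambda$ with $G_\lambda$ algebraic. Fix $\lambda$, and choose $\mu \ge \lambda$ such that the image $G$ of $(G_\lambda)_0$ in $G_\mu$ has the least possible dimension $d$. All further transition maps have finite kernel on $G$. So for every algebraically closed $\Omega'/k$, the kernel of
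\[
	G(\Omega') \to (H^1 C)(\Omega') = H^1(X_{\Omega'}, \cA)
\]
is contained in $G(k)$.

Let $\Omega$ be an algebraic closure of the function field of $G$, and $g \in G(\Omega)$ the generic point. Apply Lem.\ \ref{deform} to the image of $g$. Then $\sigma_1 g - \sigma_2 g \in G(k)$, so $\sigma_1 g$ and $\sigma_2 g$ generate the same subfield of $\Omega'$. Hence $\sigma_1(\Omega)\sigma_2(\Omega)$ has transcendence degree $d$. This gives $d \ge 2d - h$, that is, $d \le h$. A connected unipotent group of dimension $d$ is killed by $p^d$. Therefore $p^h$ kills the image of each $(G_\lambda)_0$ in $H^1 C$.
\end{proof}

\subsection{The mapping cone of the duality morphism}

Choose a distinguished triangle
\[
	D^{\SD\SD} \overset{\theta}{\to} C^{\SD} \to W \overset{\partial}{\to} D^{\SD\SD}[1].
\]
Put $D^0 = H^0 D$. By Prop.\ \ref{structure}, $\tau_{\ge 1} D$ is reflexive. So there is a distinguished triangle
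\begin{equation} \label{truncate}
	(D^0)^{\SD\SD} \overset{a}{\to} D^{\SD\SD} \to \tau_{\ge 1} D.
\end{equation}
Its first term lies in degrees $-1, 0$ by Prop.\ \ref{serre}. Thus $D \to D^{\SD\SD}$ is an isomorphism on $H^i$ for $i \ge 1$.

\begin{Prop} \label{cone}
The complex $W$ is a sheaf of $\Q$-vector spaces placed in degree $0$. The unique morphism $W \to \sHom(\Q, H^1 D)$ that lifts $H^0(\partial) \colon W \to H^1 D$ is invertible.
\end{Prop}

\begin{proof}
\emph{Step 1: $W$ is uniquely divisible.} By Prop.\ \ref{modn}, $D/n$ is reflexive and $D/n \to C^{\SD}/n$ is invertible. The latter factors as $D/n \to D^{\SD\SD}/n \to C^{\SD}/n$. Hence $W/n = 0$ for all $n$, and $W = W_\Q$.

\emph{Step 2: $W$ lies in degrees $\le 0$.} By \eqref{truncate}, $(D^{\SD\SD})_\Q$ lies in degrees $\le 0$, since $\tau_{\ge 1} D$ is torsion. It suffices to prove the same for $(C^{\SD})_\Q$. The complex $C^{\SD}$ is a successive extension of finitely many complexes $(H^i C)^{\SD}[i]$, and the $i$-th one lies in degrees $\le 2 - i$. So positive degrees receive contributions only from
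\[
	\sExt^1(H^0 C, \Z), \qquad \sExt^2(H^0 C, \Z), \qquad \sExt^2(H^1 C, \Z).
\]
The first two are torsion by Prop.\ \ref{serre} and \ref{structure}. The third is $\sExt^2((H^1 C)_0, \Z)$, which is killed by $p^h$ by Prop.\ \ref{bound}.

\emph{Step 3: the remaining degrees.} Put $L = R\sHom(\Q, \cdot)$. This functor preserves lower bounds on degrees, and $L(E^{\SD}) = (E_\Q)^{\SD}$ for any $E$. By Step 1, $LW = W$. Let $W'$ be a cone of $\theta a$. The octahedral axiom and \eqref{truncate} give a distinguished triangle
\begin{equation} \label{octahedron}
	L(\tau_{\ge 1} D) \to LW' \to W \to L(\tau_{\ge 1} D)[1],
\end{equation}
whose last arrow is induced by $\partial$.

Now $\theta a$ is the Serre dual of $C \to (D^0)^{\SD}$. So $L(\theta a)$ is the Serre dual of $C_\Q \to ((D^0)^{\SD})_\Q$. By Prop.\ \ref{serre} and \ref{structure}, this last morphism is the morphism of sheaves
\[
	(H^0 C)_\Q \to \sHom(M', \Z)_\Q
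\]
given by the height pairing. It is surjective with kernel $B_\Q$. Therefore
\[
	LW' \cong (B_\Q)^{\SD} = L(B^{\SD}),
\]
which lies in degrees $\ge 2$ by Prop.\ \ref{serre}. By \eqref{octahedron}, $H^i W \cong H^{i+1} L(\tau_{\ge 1} D)$ for all $i \le 0$. The right-hand side is zero for $i < 0$ and is $\sHom(\Q, H^1 D)$ for $i = 0$. The isomorphism for $i = 0$ lifts $H^0(\partial)$, by naturality of $L \to \mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be any perfect field of characteristic $p$, and choose a cone $W$ of $\theta$ over $k$. The site of $\bar k$ is the localization of the site of $k$ at the covering $\Spec \bar k$ \cite[\S 2.1]{Suz20b}. Restriction to it is exact and faithful on sheaves and commutes with $R\sHom$. It turns $C$, $D$ and $\theta$ into the corresponding objects for $X_{\bar k}$. Hence, over $k$ as well, $H^1 D$ is torsion, $H^1 D = H^1(D^{\SD\SD})$, and Prop.\ \ref{cone} holds.

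Evaluation at $1$ gives an exact sequence
\[
	0 \to T(H^1 D) \to \sHom(\Q, H^1 D) \to H^1 D.
\]
The image of the last arrow is divisible and contains all components of sections of $T(H^1 D)$. So $T(H^1 D) = T((H^1 D)_{\divis})$. Tensoring the sequence with $\Q$ gives $V = \sHom(\Q, H^1 D)$, and $\varepsilon$ becomes evaluation at $1$. Prop.\ \ref{cone} now identifies $W$ with $V$ and $H^0(\partial)$ with $\varepsilon$. This proves existence.

If $(\alpha', \delta')$ is a second pair, there is an automorphism $\varphi$ of $V$ with $\alpha' = \varphi \alpha$ and $\delta' \varphi = \delta$. Then $\varepsilon \varphi = \varepsilon$. A morphism from a sheaf of $\Q$-vector spaces to $\sHom(\Q, H^1 D)$ is determined by its composite with evaluation at $1$. So $\varphi = \mathrm{id}$.
\end{proof}


\section{Some consequences}
\label{sec:cons}

The following finiteness properties are established before the duality theorem in \cite{Suz20a}. Here they are deduced from its proof. Again $k$ is algebraically closed.

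\begin{Cor}
\leavevmode
\begin{enumerate}
\item We have $\bH^2(X, \cA_0^\vee) \cong (TB)^{\PD}$, and $\bH^i(X, \cA_0^\vee) = 0$ for $i \ge 3$.
\item The $n$-torsion of $\bH^1(X, \cA)$ is algebraic for every $n \ge 1$. The identity component of $\bH^1(X, \cA)$ is algebraic of dimension at most $\dim H^1(X, \Lie \cA)$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) For $i \ge 2$, Theorem \ref{main} gives $H^i D \cong H^i(C^{\SD})$. By Prop.\ \ref{serre} and \ref{structure}, this is $\sExt^i(B, \Z)$.

(2) By Prop.\ \ref{modn} and reflexivity, $C/n \cong (D/n)^{\SD}[1]$. So $H^0(C/n)$ is both ind-algebraic and proalgebraic. It is then a retract of an algebraic group, hence algebraic. Its quotient by the finite group $M/nM$ is ${}_n(H^1 C)$. By Prop.\ \ref{bound}, $(H^1 C)_0$ is the identity component of this group for $n = p^h$, and the proof of that proposition bounds its dimension by $h$.
\end{proof}


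\end{document}
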